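\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Weighted energy balance and high-energy tails]
{Weighted energy balance and high-energy tails for
inelastic Boltzmann equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bobylev, Gamba and Panferov
that steady solutions of the inelastic hard-sphere Boltzmann equation
have exponential tails of orders $\frac32$, $2$ and $1$ when the forcing
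is, respectively, diffusion, diffusion with friction, and negative
friction. The equation is tested with the kinetic energy times a bounded
approximation of the exponential weight. The energy dissipation formula
then yields one quadratic inequality for one weighted moment, and the
exponential bound follows by continuity. No Povzner lemma is needed, nor
any upper estimate of the individual polynomial moments. The proof
assumes only a finite third moment, gives a bound independent of the
solution, and also covers the shear flow.
\\ \\
{\sc Keywords:} Boltzmann equation, granular gases, energy dissipation,
exponential moments, high-energy tails.
\end{abstract}

\maketitle

\section*{Introduction}

A granular gas loses kinetic energy in its collisions, and it can stay in
a nontrivial steady state only if this loss is compensated by some
forcing. The resulting velocity distributions are not Maxwellian. Formal
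asymptotic arguments, going back to Esipov and P\"oschel \cite{EsPo} and
to van Noije and Ernst \cite{VaEr}, predict that they decay like
$\exp(-r|v|^s)$, where the order $s$ is set by the competition between
the forcing and the loss part of the collision operator.

For hard spheres these predictions were proved, in an integral sense, by
Bobylev, Gamba and Panferov \cite{BGP}, who extended the moment method of
Bobylev \cite{Bo}. Their proof has four parts: a sharp Povzner
inequality, obtained by averaging over the scattering directions; a
binomial inequality for non-integer exponents; estimates of the resulting
sums by Gamma functions; and an induction on the order of the moments,
carried out separately for each forcing. Pointwise estimates were later
obtained for self-similar profiles \cite{MiMo}, and the method was
extended to variable restitution coefficients \cite{AlLo}.

The simplest version of the moment method that we know of is due to
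Alonso, Ca\~nizo, Gamba and Mouhot \cite{ACGM}. It is written for the
time-dependent elastic equation; see also \cite{AlGa,Fo}. There the
induction is replaced by a continuity argument for the partial sums of
the exponential series. One still needs the sharp Povzner inequality, the
binomial inequality, a convolution estimate for the partial sums, and
separate bounds for a large number of initial moments.

The purpose of this paper is to show that for inelastic collisions these
four ingredients can all be dropped. We use the test function
$|v|^2\chi(v)$, where $\chi$ is a bounded, submultiplicative weight of
exponential type with a small rate $r$. For $r=0$ this gives the usual
energy balance, in which the dissipation controls the third moment. For
$r>0$ the dissipation survives with the weight attached, and the error is
of order $r$. Consequently the quantity $Y=\int f\chi\,(1+|v|^3)\,dv$
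satisfies
\[
Y\le A\,(1+rY^2),
\]
with $A$ independent of the truncation. As $r$ increases from zero, $Y$
therefore cannot reach $2A$ before $r=1/(4A^2)$.

Several elements of the proof come from earlier work. The control of the
third moment by the dissipation and Jensen's inequality is standard (see
\cite{GPV}). So is the submultiplicativity of stretched exponential
weights in a collision, which is used, for instance, in
\cite[Section~6]{ACG}. The scheme of truncating an exponential moment and
closing a quadratic estimate by continuity is that of \cite{ACGM}, where
the continuous parameter is time. Our lower bound follows \cite{BGP} in
discarding the gain term. The point that we have not found in the
literature is Lemma~\ref{lem:coll}, in which the energy dissipation takes
over the role of the Povzner inequality. No result of the cited papers
is used in the proofs.

Section~\ref{sec:prelim} describes the equations and states the theorems.
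The inequality for a single collision is proved in
Section~\ref{sec:coll}. In Section~\ref{sec:mom} we derive one upper and
one lower moment inequality, and Section~\ref{sec:proof} deduces the
theorems from them.

\section{Preliminaries and main results}
\label{sec:prelim}

We consider the steady equation
\begin{equation}\label{be}
\Q(f,f)+\G(f)=0
\end{equation}
for a nonnegative function $f(v)$, $v\in\R^3$, normalized as in
\cite{BGP}:
\begin{equation}\label{norm}
\int f\,dv=1,\qquad \int f\,v\,dv=0 .
\end{equation}
Integrals are over $\R^3$ unless otherwise indicated. The table lists
the four forcing terms $\G$, their formal adjoints $L$, and the exponent
$s$ that we associate with each of them throughout the paper. The
coefficients $\mu$, $\lambda$, $\kappa$ are positive constants.
\[
\begin{array}{ll|c|c|c}
 & & \G(f) & L\psi & s\\ \hline
\text{(i)} & \text{pure diffusion}
  & \mu\Delta f & \mu\Delta\psi & 3/2\\
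\text{(ii)} & \text{diffusion with friction}
  & \mu\Delta f+\lambda\dv(vf)
  & \mu\Delta\psi-\lambda v\cdot\nabla\psi & 2\\
\text{(iii)} & \text{negative friction}
  & -\kappa\dv(vf) & \kappa v\cdot\nabla\psi & 1\\
\text{(iv)} & \text{shear flow}
  & -\kappa v_1\partial_{v_2}f & \kappa v_1\partial_{v_2}\psi & 1
\end{array}
\]
Case (iii) describes the self-similar solutions of the free cooling
problem.

Fix a restitution coefficient $0<e<1$ and let $\beta=\frac{1+e}2$. A
collision with parameter $\sigma\in S^2$ changes the velocities $v$, $w$
into
\begin{equation}\label{law}
v'=v+\tfrac\beta2(|u|\sigma-u),\qquad
w'=w-\tfrac\beta2(|u|\sigma-u),\qquad u=v-w .
\end{equation}
Writing $\langle\,\cdot\,\rangle$ for the uniform average over
$\sigma\in S^2$, we define the hard-sphere collision operator by
\begin{equation}\label{weak}
\begin{split}
\int\Q(f,f)\,\psi\,dv
&=\iint f(v)f(w)\,|u|\,\big\langle\psi(v')-\psi(v)\big\rangle\,dw\,dv\\
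&=\frac12\iint f(v)f(w)\,|u|\,\A[\psi](v,w)\,dw\,dv,
\end{split}
\end{equation}
where $\A[\psi]=\langle\psi(v')+\psi(w')\rangle-\psi(v)-\psi(w)$. The
second line follows from the first by the substitution
$(v,w,\sigma)\mapsto(w,v,-\sigma)$.

We denote the polynomial and exponential moments by
\[
M_p=\int f\,|v|^p\,dv,\qquad
\F_{r,s}(f)=\int f\exp(r|v|^s)\,dv .
\]
A \emph{steady solution} is a function $f\ge0$ with $M_1<\infty$ that
satisfies \eqref{norm} and
\begin{equation}\label{steady}
\int\Q(f,f)\,\psi\,dv+\int f\,L\psi\,dv=0
\end{equation}
for all compactly supported $\psi\in C^2$. If $M_{p+1}<\infty$, then
\eqref{steady} extends to every $\psi\in C^2$ with
\begin{equation}\label{growth}
|\psi|+(1+|v|)\,|\nabla\psi|+|\Delta\psi|\le C(1+|v|)^p .
\end{equation}
To see this, apply it to $\psi(v)\zeta(v/R)$, where $\zeta$ is a smooth
cutoff equal to $1$ near the origin, and let $R\to\infty$. Dominated
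convergence applies because $|v'|\le|v|+|u|$.

\begin{definition}[\cite{BGP}]
Let $r_s^*=\sup\{r\ge0:\F_{r,s}(f)<\infty\}$. The function $f$ has an
\emph{exponential tail of order $s$} when $0<r_s^*<\infty$.
\end{definition}

Our aim is to prove the following two statements.

\begin{thm}\label{thm:main}
In cases {\rm(i)}, {\rm(ii)} and {\rm(iii)}, every steady solution with
$M_3<\infty$ has an exponential tail of order $\frac32$, $2$ and $1$,
respectively.
\end{thm}

\begin{thm}\label{thm:shear}
In case {\rm(iv)}, every steady solution with $M_3<\infty$ satisfies
$r_1^*>0$. Thus the order of its tail cannot be less than $1$.
\end{thm}

\begin{remarks}
1) These are Theorems 1 and 2 of \cite{BGP}, where all moments are
assumed to be finite. (The second of them is worded in the preprint as
the finiteness of $r_1^*$. What is proved there, and what gives $s\ge1$,
is its positivity.)

2) In all four cases we obtain $\F_{r,s}(f)\le C$ with constants $r>0$
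and $C$ that depend only on $e$ and on the coefficients of the forcing.
The corresponding a priori bound in \cite{BGP} depends also on a moment
of $f$ of order greater than two.
\end{remarks}

\section{A weighted energy inequality for inelastic collisions}
\label{sec:coll}

Set $\delta=\beta(1-\beta)=\frac{1-e^2}4>0$. Expanding the squares in
\eqref{law} gives
\[
|v'|^2+|w'|^2=|v|^2+|w|^2-\delta\,|u|\,(|u|-u\cdot\sigma),
\]
and therefore
\begin{equation}\label{energy}
|v'|^2+|w'|^2\le|v|^2+|w|^2,\qquad
\big\langle|v'|^2+|w'|^2\big\rangle=|v|^2+|w|^2-\delta|u|^2 .
\end{equation}
We need no other information about the geometry of collisions.

\begin{lemma}\label{lem:coll}
Let $h$ be a nondecreasing concave function on $[0,\infty)$ with
$0\le h(x)\le rx$, and let
\begin{equation}\label{test}
\chi(v)=\exp h(|v|^2),\qquad \psi(v)=|v|^2\chi(v).
\end{equation}
Then
\[
\A[\psi](v,w)\le\chi(v)\chi(w)\,\big(2r|v|^2|w|^2-\delta|u|^2\big).
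\]
\end{lemma}

\begin{proof}
Since $h$ is concave and $h(0)=0$, we have $h(x+y)\le h(x)+h(y)$. By
\eqref{energy}, both $\chi(v')$ and $\chi(w')$ are then at most
$\chi(v)\chi(w)$, and
\[
\big\langle\psi(v')+\psi(w')\big\rangle
\le\chi(v)\chi(w)\,\big(|v|^2+|w|^2-\delta|u|^2\big).
\]
The inequality $\exp(-h)\ge1-h$ gives
\begin{equation}\label{one}
1\ge\chi(w)\,(1-r|w|^2),
\end{equation}
so that $\psi(v)\ge\chi(v)\chi(w)\,(|v|^2-r|v|^2|w|^2)$. The same bound
holds with $v$ and $w$ exchanged. Subtracting these two bounds from the
estimate for $\langle\psi(v')+\psi(w')\rangle$ proves the lemma.
\end{proof}

\section{Moment inequalities}
\label{sec:mom}

For $r\ge0$ and $n\ge1$, we now define $\chi$ and $\psi$ by \eqref{test}
with
\begin{equation}\label{h}
h(x)=r\int_0^x(1+t)^{\frac s2-1}\exp(-t/n)\,dt .
\end{equation}
As $s\le2$, the integrand is decreasing and lies between $0$ and $1$, so
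Lemma~\ref{lem:coll} applies. Moreover $h\le rn$, and $\psi$ satisfies
\eqref{growth} with $p=2$. Hence, if $M_3<\infty$, we may use $\psi$ in
\eqref{steady}, and the weighted moments
\[
Y_k=\int f\chi\,|v|^k\,dv\quad(0\le k\le3),\qquad Y=Y_0+Y_3
\]
are finite.

\begin{lemma}\label{lem:upper}
In each of the cases {\rm(i)--(iv)} there are positive constants $r_0$
and $A$, depending only on $e$ and the coefficients of the forcing, such
that every steady solution with $M_3<\infty$ satisfies
\begin{equation}\label{quad}
Y\le A\,(1+rY^2)\qquad\text{for all } 0\le r\le r_0,\ n\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
{\em Step 1: The collision term.} We insert Lemma~\ref{lem:coll} into
\eqref{weak}. In the positive term we use $|u|\le|v|+|w|$. In the
negative term we use $\chi\ge1$, \eqref{norm} and Jensen's inequality,
which give $\int f(w)\chi(w)\,|v-w|^3\,dw\ge|v|^3$. The result is
\begin{equation}\label{Qbound}
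\int\Q(f,f)\,\psi\,dv\le 2r\,Y_2Y_3-\frac\delta2\,Y_3 .
\end{equation}

{\em Step 2: The forcing term.} Let $y=|v|^2h'(|v|^2)$. By \eqref{h},
$0\le y\le r|v|^s$. Differentiating \eqref{test} and using $h''\le0$, we
find
\[
\nabla\psi=2(1+y)\,\chi\,v,\qquad
\Delta\psi=\big(6+14y+4y^2+4|v|^4h''\big)\chi\le7(1+y)^2\chi .
\]
Assume that $r\le1$, and in case (ii) also that $7\mu r\le2\lambda$.
Then $L\psi/\chi$ is at most
\begin{align*}
&7\mu(1+y)^2\le14\mu\,(1+r^2|v|^3)
 &&\text{in case (i)},\\
&(1+y)\big(7\mu+7\mu y-2\lambda|v|^2\big)\le7\mu\,(1+r|v|^2)
 &&\text{in case (ii)},\\
&2\kappa|v|^2(1+y)\le2\kappa\,(|v|^2+r|v|^3)
 &&\text{in cases (iii), (iv)}.
\end{align*}
Thus $L\psi\le K(1+|v|^2+r|v|^3)\chi$, with $K=14\mu$ or $K=2\kappa$.
Choose $r_0>0$ satisfying the above restrictions and $Kr_0\le\delta/8$,
and choose $C$ so that $K(1+|v|^2)\le C+\frac\delta8|v|^3$ for all $v$.
For $r\le r_0$ we obtain
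\begin{equation}\label{Gbound}
\int f\,L\psi\,dv\le C\,Y_0+\frac\delta4\,Y_3 .
\end{equation}

{\em Step 3: The balance.} By \eqref{steady}, the left-hand sides of
\eqref{Qbound} and \eqref{Gbound} add up to zero, so
\[
\frac\delta4\,Y_3\le C\,Y_0+2r\,Y_2Y_3 .
\]
Integrating \eqref{one} against $f$ gives $Y_0\le1+rY_2$. Each of $1$,
$Y_2$ and $Y_3$ is at most $Y$. Therefore $Y_0\le1+rY^2$ and
$Y_2Y_3\le Y^2$, and \eqref{quad} follows with $A=1+(4C+8)/\delta$.
\end{proof}

The next inequality will show that the tails are no thinner than
claimed.

\begin{lemma}\label{lem:lower}
In cases {\rm(i)--(iii)} there is a constant $c>0$, depending only on the
coefficients of the forcing, such that every steady solution with finite
moments of all orders satisfies
\[
M_{p+s}\ge c\,p\,M_p\qquad\text{for all } p\ge2 .
\]
\end{lemma}

\begin{proof}
The moments are positive by \eqref{norm}, and $\log M_p$ is convex in $p$
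by H\"older's inequality. Let $q=(M_{p+s}/M_p)^{1/s}$. Since $s\ge1$, the
slopes of $\log M_p$ over $[0,1]$, $[p-2,p]$ and $[p,p+1]$ do not exceed
its slope $\log q$ over $[p,p+s]$. That is,
\[
M_1\le q,\qquad M_{p-2}\ge q^{-2}M_p,\qquad M_{p+1}\le qM_p .
\]
We use the test function $|v|^p$ in \eqref{steady}, and drop the
nonnegative term $|v'|^p$ from the first line of \eqref{weak}:
\[
\int f\,L|v|^p\,dv\le\iint f(v)f(w)\,|u|\,|v|^p\,dw\,dv
\le M_{p+1}+M_1M_p\le2qM_p .
\]
Now $\Delta|v|^p=p(p+1)|v|^{p-2}$ and $v\cdot\nabla|v|^p=p|v|^p$, so
division by $M_p$ gives
\[
\text{(i)}\ \ \mu p^2\le2q^3,\qquad
\text{(ii)}\ \ \mu p^2\le\lambda pq^2+2q^3,\qquad
\text{(iii)}\ \ \kappa p\le2q .
\]
Each of these implies $q^s\ge cp$. In case (ii) this is because either
$q^2\ge\mu p/(2\lambda)$, or $q^3\ge\mu p^2/4\ge\mu p^{3/2}/4$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:shear}}
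\label{sec:proof}

{\em Step 1: $r_s^*>0$ in all four cases.} Let
$r_1=\min\{r_0,1/(5A^2)\}$ and fix $n$. Since $\chi\le\exp(r_0n)$ and
$M_3<\infty$, the function $Y=Y(r)$ is continuous on $[0,r_1]$. By
\eqref{quad}, $Y(0)\le A$. Also $Y$ never equals $2A$ on this interval,
since \eqref{quad} would then give $1\le4A^2r$. Hence $Y(r_1)<2A$ for
every $n$.

As $n\to\infty$, the function \eqref{h} with $r=r_1$ increases to
\[
\frac{2r_1}s\big((1+x)^{s/2}-1\big)\ge r_1\big(x^{s/2}-1\big).
\]
Monotone convergence now yields
\begin{equation}\label{final}
\F_{r_1,s}(f)\le2A\exp(r_1).
\end{equation}
This proves Theorem~\ref{thm:shear} and the first half of
Theorem~\ref{thm:main}.

\smallskip
{\em Step 2: $r_s^*<\infty$ in cases {\rm(i)--(iii)}.} By \eqref{final}
all moments of $f$ are finite, so Lemma~\ref{lem:lower} applies. In the
series of positive terms
\[
\F_{r,s}(f)=\sum_{k=0}^\infty\frac{M_{sk}}{k!}\,r^k,
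\]
the ratio of the term of index $k+1$ to that of index $k$ is at least
$rcsk/(k+1)$ for $k\ge2$. The series therefore diverges for $r>1/(cs)$,
which completes the proof of Theorem~\ref{thm:main}. \qed

\begin{remark}
The two-sided geometric bounds for $M_{sk}/k!$ found in \cite{BGP} follow
as well. The upper bound is contained in \eqref{final}. The lower bound
is obtained by iterating Lemma~\ref{lem:lower}, starting from
$M_{2s}\ge M_2^{s}$.
\end{remark}

\section*{Concluding Remarks}

The proof is short because it uses the inelasticity, which is a
hypothesis of the theorems but plays little role in the moment method.
The price is that our constants degenerate as $e\to1$, whereas the
Povzner constants of \cite{BGP} do not. For the elastic equation, and for
estimates uniform in the elastic limit, the argument as given does not
replace those of \cite{Bo,ACGM}.

The hypothesis $M_3<\infty$ says that energy is dissipated at a finite
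rate. We make no claim about solutions for which this rate is infinite.
Steady states with power-law tails, fed by a flux of energy from very
large velocities, have been described formally and numerically in
\cite{BeMa}.

\end{document}
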